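\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Heteroskedastic Gaussian process inference\\ in nearly linear time, with or without replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N$ simulation runs at $n$ distinct inputs, the Woodbury identity reduces
the cost of heteroskedastic Gaussian process inference to $\Or(N+n^3)$. We
replace $n^3$ by $n$ times a power of a logarithm. The guarantee holds in any
fixed dimension, for arbitrary designs and noise variances, and for every
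scale mixture of Gaussian kernels, including the isotropic Mat\'ern of any
smoothness. It covers the likelihood, its gradient and the kriging equations,
and the cost depends only polylogarithmically on accuracy and conditioning.
Adding a run, removing one, or making a prediction each takes polylogarithmic
time. The method applies the Woodbury identity once at every spatial scale,
and rests on a decay bound for inverse covariance matrices that assumes nothing
about the design. We also identify a barrier: in two or more dimensions,
kriging with a product of Mat\'ern kernels is at least as hard as solving
general sparse linear systems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Stochastic simulators often produce noise whose level changes across the input
space. Gaussian process (GP) surrogates can describe this by giving each input
its own variance \citep{goldberg,ankenman}, but fitting them calls for repeated
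solves and determinants with a dense covariance matrix. \citet{bgl} showed that
replicated runs add almost nothing to that expense. By their Lemmas 3.1 and
3.2, predictions and the full likelihood for $N$ runs can be obtained from a
matrix indexed by the $n$ distinct inputs, so that the likelihood and its
gradient cost $\Or(N+n^3)$.

The saving disappears when inputs are close but not equal, and current
campaigns can have hundreds of thousands of distinct inputs \citep{patil}.
Many approximations are available for that regime. Yet the strongest
guarantees for scattered data in several dimensions, due to \citet{sso,sko},
concern noiseless observations of particular processes at evenly spread sites.
Heteroskedastic experiments depart from this setting on purpose: good
sequential designs concentrate runs where they are needed, and the effective
noise can vary by orders of magnitude between sites \citep{bhgl}.

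Our main result, Theorem~\ref{thm:main}, removes these restrictions. For every
scale mixture of Gaussian kernels in fixed dimension $d$, we maintain the GP
calculations to accuracy $\epsilon$ at a cost of
$\Or(\log^{6d+1}(\kappa/\epsilon))$ per observation or prediction. Here $\kappa$
bounds the size of the experiment, the dynamic range of the inputs and the
inverse noise level. The likelihood and its gradient therefore cost
\[
\Or\bigl(N+n\log^{6d+1}(\kappa/\epsilon)\bigr),
\]
which is optimal up to the logarithmic factor, since the data must be read. To
our knowledge no nearly linear bound was known for arbitrary noisy designs in
$d\ge2$, even for a Mat\'ern kernel with constant noise.

The idea is that nearby runs act like replicates for the long-range part of the
kernel. We split the kernel by range and merge runs one scale at a time. Each
merge is a Woodbury identity, and we prove that it only couples neighboring
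groups of runs, however the design is arranged.

It is natural to want the same result for the other standard choice in computer
experiments, a product of one-dimensional Mat\'ern kernels.
Theorem~\ref{thm:hard} shows that this would give a nearly linear time solver
for all polynomially conditioned sparse linear systems. This holds for every
smoothness and already for $d=2$.

Section~\ref{sec:gp} fixes notation and reviews earlier work.
Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:rec}
develops the algorithm. Section~\ref{sec:sep} treats product kernels, and
Section~\ref{sec:discuss} discusses limitations. The remaining proofs are in
the appendices.

\section{Heteroskedastic GPs and their cost}
\label{sec:gp}

Let $f$ be a centered GP on $\R^d$ with covariance $\nu c(x,x')$. A run at
$x_i$ returns $f(x_i)$ plus independent Gaussian noise of variance
$\nu\lambda_i$. Until Section~\ref{sec:sep} we assume that
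\begin{equation}
c(x,x')=\psi(\|x-x'\|^2),\qquad \psi(t)=\int_{[0,\infty)}e^{-st}\,\rho(ds),
\label{eq:mix}
\end{equation}
for a probability measure $\rho$. These are exactly the continuous isotropic
correlation functions that are valid in every dimension \citep{schoenberg}.
They include the Gaussian, Mat\'ern, power exponential and rational quadratic
families. Separate lengthscales $\theta_1,\dots,\theta_d$ are handled by
dividing the $k$th coordinate by $\sqrt{\theta_k}$, so the separable Gaussian
kernel is included too.

\subsection{Replication}

Suppose that site $x_i$ has $a_i\ge1$ runs, with average $y_i$ and sum of
squared deviations $S_i$, and let $N=\sum_{i=1}^n a_i$. Put
\[
r_i=\lambda_i/a_i,\qquad D=\Diag(r_1,\dots,r_n),\qquad
\Ups=\bigl(c(x_i,x_j)\bigr)_{i,j\le n}+D .
\]
\citet{bgl} show that the log likelihood of all $N$ runs, maximized over $\nu$,
is
\begin{equation}
\log\mathcal L=\mathrm{const}-\frac N2\log\hat\nu
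-\frac12\sum_{i=1}^n(a_i-1)\log\lambda_i-\frac12\log|\Ups|,
\quad
N\hat\nu=\sum_{i=1}^n\frac{S_i}{\lambda_i}+y^\top\Ups^{-1}y .
\label{eq:lik}
\end{equation}
They also show that the predictive mean and variance of $f(x)$ are $\mu(x)$ and
$\nu\sigma^2(x)$, where
\begin{equation}
\mu(x)=c_x^\top\Ups^{-1}y,\qquad \sigma^2(x)=1-c_x^\top\Ups^{-1}c_x,\qquad
c_x=(c(x,x_i))_{i\le n}.
\label{eq:krig}
\end{equation}
Differentiating \eqref{eq:lik} gives
\begin{equation}
\frac{\partial\log\mathcal L}{\partial\lambda_i}
=\frac1{2\hat\nu}\left(\frac{S_i}{\lambda_i^2}+\frac{(\Ups^{-1}y)_i^2}{a_i}\right)
-\frac{a_i-1}{2\lambda_i}-\frac{(\Ups^{-1})_{ii}}{2a_i}.
\label{eq:grad}
\end{equation}
Learning the noise thus requires the diagonal of $\Ups^{-1}$, in addition to a
solve and a determinant. The direct cost is $\Or(n^3)$, followed by $\Or(n^2)$
for each new site or predictive variance \citep{bhgl}.

\subsection{Fast solvers}

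The closest results are those of \citet{sso,sko}. Their sparse Cholesky
factorizations reach accuracy $\epsilon$ in as little as
$\Or(n\log^{2d}(n/\epsilon))$ time. The accuracy theorems assume that the
kernel is the Green's function of a local elliptic boundary value problem of
integer order, and that the sites are homogeneously distributed. Additive noise
is treated by a further approximate factorization, outside those theorems.
\citet{patil} combine the related Vecchia approximation with \eqref{eq:lik},
and assess its accuracy empirically.

Hierarchical solvers \citep{ambikasaran,minden} are fast in practice, with a
cost that depends on the numerical ranks they encounter. \citet{afm} and
\citet{harbrecht} prove that inverses of certain kernel matrices are
compressible, which does not by itself bound the cost of finding them. Exact
fast algorithms exist for half-integer Mat\'ern kernels on the line, and for
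their products on full or sparse grids \citep{packet}, and for models designed
to be sparse \citep{katzfuss,cao}. Finally, \citet{dynfgt} maintain Gaussian
kernel \emph{sums} under insertions and deletions in polylogarithmic time. Our
theorem provides the analogue for the inverse.

\section{Fast inference and prediction on arbitrary designs}
\label{sec:main}

We count one operation for each arithmetic step or comparison on real numbers,
and for each evaluation of $\psi$ or an elementary function. The measure $\rho$
need not be known. An \emph{observation} is a triple $(x_i,y_i,r_i)$, and
different observations may share a site.

\begin{theorem}
\label{thm:main}
Fix $d$, and let $c$ have the form \eqref{eq:mix}. Let $\kappa\ge2$,
$0<\epsilon<1$ and $\delta>0$ be given. Let $\X\subset\R^d$ lie in a given cube
of side $\kappa\delta$, with any two of its points differing by at least
$\delta$ in some coordinate. There is a deterministic algorithm that, starting
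from no data, serves any sequence of at most $\kappa$ of the following
requests:
\begin{enumerate}
\item[(i)] add an observation with $x_i\in\X$, $|y_i|\le\kappa$ and
$r_i\ge1/\kappa$, or remove one;
\item[(ii)] report $\log|\Ups|$ and $y^\top\Ups^{-1}y$;
\item[(iii)] report $(\Ups^{-1}y)_i$ and $(\Ups^{-1})_{ii}$ for a given $i$;
\item[(iv)] report $\mu(x)$ and $\sigma^2(x)$ for a given $x\in\X$.
\end{enumerate}
Every reported number has absolute error at most $\epsilon$, and every request
takes $\Or(\log^{6d+1}(\kappa/\epsilon))$ operations. The implied constant
depends only on $d$.
\end{theorem}

The condition on $\X$ only limits the number of digits in the inputs. For
example, $\X$ may consist of all points of $[0,1]^d$ with $B$-bit coordinates,
in which case $\kappa\ge2^B$ suffices. The design may be any subset of $\X$,
with clusters and gaps at all scales. The bound is also uniform over the
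kernel, and hence over its smoothness and overall lengthscale.

\begin{corollary}
\label{cor:lik}
Suppose that the sites, scaled by their lengthscales, lie in such a set $\X$.
Suppose also that $N\le\kappa$, that $1/\kappa\le\lambda_i\le\kappa$, and that
the responses, grouped by site, are not all zero. Then $\log\mathcal L$ and its
derivatives in all $\lambda_i$ and $\log\theta_k$ can be computed to within
$\epsilon$ in $\Or(N+n\log^{6d+1}(\kappa/\epsilon))$ operations.
\end{corollary}

The proof is in Appendix~\ref{ap:cor}. The latent variance process of
\citet{bgl} has a covariance matrix of the same form as $\Ups$, with
$r_i=g/a_i$ for a nugget $g$. When $g\ge1/\kappa$, the theorem therefore also
supplies its determinant, its quadratic form and the solve used to smooth the
latent variances.

\begin{remark}
Two hypotheses can be relaxed. First, suppose that $1-\psi(t)=\Or(t^\beta)$ for
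some $\beta>0$, as holds for all the families named above. Rounding the inputs
to a lattice of spacing $\delta$ changes each correlation by at most
$2\{2(1-\psi(d\delta^2))\}^{1/2}$, by Cauchy--Schwarz. Taking $\delta$ to be a
large power of $\epsilon/\kappa$, we may allow arbitrary real inputs in a cube
of side $\kappa$, with a constant that now depends on $\psi$. Second, $r_i=0$
is allowed provided that $\Ups\succeq\kappa^{-1}I$ throughout: add
$\epsilon\kappa^{-C}$ to every $r_i$, for a large constant $C$.
\end{remark}

\section{A multiscale Woodbury recursion}
\label{sec:rec}

After translating and rescaling, we may take $\delta=1$ and
$\X\subset[0,2^J)^d$, where $J=\lceil\log_2\kappa\rceil+1$. Set
\[
L=\lceil C_0\log(\kappa/\epsilon)\rceil,\qquad \eta=e^{-L},
\]
for a large constant $C_0$. We write $a\lesssim b$ if $a\le(\kappa L)^Cb$, where
$C$ depends only on $d$, and not on $C_0$ or on the level $\ell$ introduced
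below. By choosing $C_0$ last, we can make any quantity that is
$\lesssim\eta^{1/2}$ smaller than $\epsilon/2$. All our matrices have dimensions
$\lesssim1$, so the spectral, Frobenius and entrywise maximum norms are
interchangeable in such bounds. We allow $n\le\kappa+1$, to leave room for one
temporary observation.

\subsection{Locality of the inverse}

Classical decay bounds for inverses of banded matrices have a rate that
deteriorates like a power of the condition number \citep{demko}. That is too
weak here, since dense clusters and low noise make $\Ups$ badly conditioned.
For Gaussian mixtures the loss is only logarithmic.

\begin{lemma}
\label{lem:local}
Let $x_1,\dots,x_n\in\R^d$ be arbitrary, and let
$K_{ij}=\int e^{-s\|x_i-x_j\|^2}\rho'(ds)$, where $\rho'$ is a measure of mass at
most one on $[s_*,\infty)$ and $s_*>0$. Let $D\succeq rI$ be diagonal, $r>0$.
If $L\ge1$ and $e^{2L}\ge4n/r$, then
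\[
\bigl|(K+D)^{-1}_{ij}\bigr|\le\frac2r\exp\Bigl(-\sqrt{s_*/L}\;\|x_i-x_j\|\Bigr).
\]
\end{lemma}

\begin{proof}
We conjugate by an exponential weight, following \citet{combes}. Let
$\zeta\in\R^d$ satisfy $\|\zeta\|^2=s_*/L$. Fix $s\ge s_*$ and let
$\omega\sim\mathcal N(0,2sI)$, so that
$e^{-s\|x\|^2}=\mathbb E\,e^{\ii\omega\cdot x}$. Completing the square shows
that, for $v\in\R^n$,
\[
\sum_{i,j}v_iv_j\,e^{-s\|x_i-x_j\|^2+\zeta\cdot(x_i-x_j)}
=e^{\|\zeta\|^2/4s}\;\mathbb E\Bigl[\,\Bigl|\sum_jv_je^{\ii\omega\cdot x_j}\Bigr|^2
\cos\frac{\omega\cdot\zeta}{2s}\Bigr].
\]
The argument of the cosine is a centered Gaussian with variance
$\|\zeta\|^2/2s\le1/(2L)$. The cosine is therefore negative with probability at
most $2e^{-\pi^2L/4}$, and the right side is at least
\[
-2n\,e^{1/4-\pi^2L/4}\|v\|^2\ \ge\ -2ne^{-2L}\|v\|^2\ \ge\ -\tfrac r2\|v\|^2 .
\]
Let $\Omega=\Diag(e^{\zeta\cdot x_i})$, which commutes with $D$. Integrating over
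$s$ gives $v^\top\Omega(K+D)\Omega^{-1}v\ge\frac r2\|v\|^2$. Hence
$\Omega(K+D)^{-1}\Omega^{-1}$ has spectral norm at most $2/r$. Its $(i,j)$ entry
is $e^{\zeta\cdot(x_i-x_j)}(K+D)^{-1}_{ij}$, and we may take $\zeta$ parallel to
$x_i-x_j$.
\end{proof}

\subsection{Separating the scales}

To use the lemma, we split the kernel into components of increasing range.
Splittings of this kind are familiar from fast summation \citep{dmk}. Ours keeps
every component a Gaussian mixture and needs only values of $\psi$. Put
$s_\ell=L^34^{-\ell}$.

\begin{lemma}
\label{lem:split}
There are nonnegative measures $\rho_0,\dots,\rho_J$ with sum $\rho$ such that
\begin{enumerate}
\item[(a)] $\rho_0+\dots+\rho_\ell$ gives mass at most $\eta$ to $[0,s_\ell)$,
for $\ell<J$;
\item[(b)] $\rho_\ell$ gives mass at most $\eta$ to $(32s_\ell,\infty)$, for
$\ell\ge1$;
\item[(c)] $\psi_\ell(t)=\int e^{-st}\rho_\ell(ds)$ is an explicit linear
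combination of $\Or(L)$ values of $\psi$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{ap:split}. By (a) and Lemma~\ref{lem:local}, the
noise together with components $0,\dots,\ell$ has an inverse covariance that is
negligible beyond distance $2^\ell$. By (b), component $\ell$ is nearly
polynomial on cubes of side $2^\ell$.

Partition $[0,2^J)^d$ into half-open dyadic cubes of side $2^\ell$, the
\emph{cells} of level $\ell$. A cell of level $0$ contains at most one point of
$\X$, and level $J$ has a single cell. As in the fast multipole method of
\citet{fong}, give each cell a tensor grid of Chebyshev nodes of degree $16L^2$
in each variable. This makes $q=(16L^2+1)^d$ nodes and Lagrange polynomials per
cell.

Let $Y$ be an $n\times2$ matrix with entries bounded by $\kappa$. Our aim is to
maintain $Y^\top\Ups^{-1}Y$, from which all requests can be answered. We assign
$q+2$ coordinates to every cell: one for each node and one for each column of
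$Y$. Define the following matrices.
\begin{itemize}
\item $V_\ell$ has $n$ rows. Row $i$ vanishes outside the coordinates of the
level-$\ell$ cell containing $x_i$. There it lists the values of the $q$
Lagrange polynomials at $x_i$, followed by $Y_{i1},Y_{i2}$.
\item $T_{\ell k}$, for $\ell\le k$, has a nonzero block only where a
level-$\ell$ cell lies in a level-$k$ cell. That block is block diagonal, made
of the values of the large cell's Lagrange polynomials at the small cell's
nodes, and of $I_2$. Interpolation reproduces polynomials, so
$V_k=V_\ell T_{\ell k}$ and $T_{\ell k}=T_\ell\cdots T_{k-1}$, where
$T_\ell=T_{\ell,\ell+1}$.
\item $G_\ell$, for $\ell\ge1$, has entry $\psi_\ell(\|u-u'\|^2)$ at each pair of
level-$\ell$ nodes $u,u'$. The matrix $G_0$ has entry $\psi_0(0)$ at each pair
of nodes of the same cell, and zero at other pairs. All rows and columns
belonging to $Y$ are zero. Each $G_\ell$ is positive semidefinite.
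\end{itemize}

\subsection{Merging one scale at a time}

Let $M_{-1}=D$ and $M_\ell=M_{\ell-1}+V_\ell G_\ell V_\ell^\top$. The information
carried by the level-$\ell$ cells, before and after component $\ell$ is added,
is
\[
W_\ell=V_\ell^\top M_{\ell-1}^{-1}V_\ell,\qquad Z_\ell=V_\ell^\top M_\ell^{-1}V_\ell .
\]
With $B_\ell=I+W_\ell G_\ell$, multiplying out gives the Woodbury identity in the
form
\begin{equation}
B_\ell V_\ell^\top M_\ell^{-1}=V_\ell^\top M_{\ell-1}^{-1}.
\label{eq:wood}
\end{equation}
It follows that
\begin{equation}
B_\ell Z_\ell=W_\ell,\qquad B_\ell^{-1}=I-Z_\ell G_\ell,\qquad
W_{\ell+1}=T_\ell^\top Z_\ell T_\ell .
\label{eq:rec}
\end{equation}
The recursion starts from the block diagonal matrix $W_0=V_0^\top D^{-1}V_0$,
which pools true replicates as in \citet{bgl}. It ends at $Z_J$, whose last
$2\times2$ block is $Y^\top M_J^{-1}Y$. Similar recursions appear in multiscale
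Kalman filtering \citep{chou}, where a tree-structured model makes different
cells decouple exactly. Here neighboring cells remain coupled, but distant ones
are nearly uncoupled.

Index the cells of a level by integer vectors, and measure the distance between
cells in the maximum norm of their indices. A block matrix has \emph{bandwidth}
$w$ if its blocks vanish between cells at distance greater than $w$.

\begin{lemma}
\label{lem:band}
The matrices $V_\ell,T_{\ell k},G_\ell,M_\ell^{-1},W_\ell,Z_\ell$ have norm
$\lesssim1$, and $\|M_J^{-1}-\Ups^{-1}\|\lesssim\eta$. Each of $G_\ell$, $W_\ell$
and $Z_\ell$ is within $\lesssim\eta$ of a matrix of bandwidth one.
\end{lemma}

The proof is in Appendix~\ref{ap:band}. The lemma suggests solving
\eqref{eq:rec} by least squares over banded matrices, in the manner of sparse
approximate inverses \citep{grote}. Let $\hat G_\ell$ be $G_\ell$ truncated to
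bandwidth one. Starting from $\hat W_0=W_0$, compute
\begin{equation}
\hat Z_\ell=\operatorname*{argmin}_{Z\text{ of bandwidth }8}
\bigl\|(I+\hat W_\ell\hat G_\ell)Z-\hat W_\ell\bigr\|_F,\qquad
\hat W_{\ell+1}=T_\ell^\top\hat Z_\ell T_\ell .
\label{eq:alg}
\end{equation}
Passing to parent cells halves distances, so every $\hat W_\ell$ has bandwidth
four. The bandwidth in \eqref{eq:alg} is wider than Lemma~\ref{lem:band} seems
to require. The extra room lets the first-order effect of earlier errors pass
through untruncated, which keeps errors from multiplying across levels.

\begin{lemma}
\label{lem:stable}
If $C_0$ is large enough, every $I+\hat W_\ell\hat G_\ell$ is invertible, and
$\|\hat Z_J-Z_J\|\lesssim\eta$.
\end{lemma}

The proof is in Appendix~\ref{ap:stable}.

\subsection{Updates and queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store the nonzero blocks of all $\hat W_\ell$ and $\hat Z_\ell$ in search
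trees. With no data there are none. The matrices $\hat G_\ell$ and $T_\ell$ have
$\Or(1)$ distinct blocks per level, computed once in $\Or(Jq^3)$ operations.

Problem \eqref{eq:alg} separates over the block columns of $Z$. The column of a
cell $Q$ has $\Or(q)$ unknown rows and $\Or(q)$ nontrivial equations, so it
costs $\Or(q^3)$. It depends only on the block columns of $\hat W_\ell$ within
distance $9$ of $Q$.

Adding or removing an observation at $x$, together with its row of $Y$, changes
one diagonal block of $\hat W_0$ by a matrix of rank one. Suppose that the
changed block columns of $\hat W_\ell$ are within distance $9$ of the cell
containing $x$. Then those of $\hat Z_\ell$ are within distance $18$, and those
of $\hat W_{\ell+1}$ are again within distance $9$. We recompute these $\Or(1)$
columns at each level, at a total cost of $\Or(Jq^3)=\Or(L^{6d+1})$. The stored
matrices depend only on the current data, so their errors do not accumulate
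over updates. By Lemmas~\ref{lem:band} and~\ref{lem:stable}, $\hat Z_J$ always
gives $Y^\top\Ups^{-1}Y$ with error $\lesssim\eta$.

Ordinarily we keep $Y=[\,y\ \ 0\,]$, which gives $y^\top\Ups^{-1}y$. For (iii),
temporarily set $Y_{i2}=1$. The second column of $Y^\top\Ups^{-1}Y$ then holds
the two numbers requested. For (iv), temporarily add the observation $(x,0,1)$
and apply (iii) to it. By block inversion the answers are
\[
-\frac{\mu(x)}{1+\sigma^2(x)}\qquad\text{and}\qquad\frac1{1+\sigma^2(x)} .
\]
Since $0\le\sigma^2(x)\le1$ and $|\mu(x)|\lesssim1$, they determine $\mu(x)$ and
$\sigma^2(x)$ with error $\lesssim\eta$.

Finally, adding $(x_i,y_i,r_i)$ increases $\log|\Ups|$ by
$\log(r_i+\sigma^2(x_i))$, where $\sigma^2$ is computed without that
observation. Removing it subtracts the corresponding quantity. We keep a
running total. It has at most $\kappa$ terms, each with error $\lesssim\eta$
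because $r_i\ge1/\kappa$. Every request thus uses $\Or(1)$ updates, and for
$C_0$ large enough all errors are at most $\epsilon$.
\end{proof}

\section{Products of Mat\'ern kernels}
\label{sec:sep}

Software for computer experiments often multiplies one-dimensional correlations
\citep[e.g.,][]{roustant}. For Mat\'ern factors of smoothness $\alpha>0$ this
gives
\begin{equation}
c(x,x')=\prod_{k=1}^d\int_\R e^{\ii\omega(x_k-x_k')}\varphi(\omega)\,d\omega,
\qquad \varphi(\omega)\propto(1+\omega^2)^{-\alpha-1/2},
\label{eq:sep}
\end{equation}
with $\int\varphi=1$. Theorem~\ref{thm:main} covers $d=1$, and also the Gaussian
limit of infinite smoothness. In every other case there is a barrier.

\begin{theorem}
\label{thm:hard}
Fix $\alpha>0$ and $d\ge2$. Let $H$ be an invertible $m\times m$ integer matrix
with $z$ nonzero entries, and let $b$ be an integer vector. Let the integer
$\kappa\ge2$ bound $z$, $\|H^{-1}\|$, and the absolute values of the entries of
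$H$ and $b$. In $\Or(z\log\kappa)$ operations one can construct
$\Or(z\log\kappa)$ observations and $\Or(m)$ prediction sites with the following
properties.
\begin{enumerate}
\item[(a)] All sites lie on a lattice in $[0,1]^d$ of spacing at least
$\kappa^{-C}$. The responses are bounded by $\kappa$, and all $r_i$ equal a
common value $r\ge\kappa^{-C}$.
\item[(b)] The kriging means under \eqref{eq:sep} at the prediction sites, known
to within $\kappa^{-C}$, give every coordinate of $H^{-1}b$ to within $1/\kappa$
in $\Or(m)$ further operations.
\end{enumerate}
Here $C$ and the implied constants depend only on $\alpha$ and $d$.
\end{theorem}

Thus Theorem~\ref{thm:main} for the kernel \eqref{eq:sep} would solve every such
system in $z\log^{\Or(1)}\kappa$ operations. This is so even if it were
restricted to constant noise, to predictive means, and to a design given in
advance. We know of no such solver: the recent bound of \citet{kelner}, which
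follows \citet{peng}, is of order $zm$ up to logarithms. Hardness results of
this type for structured linear systems go back to \citet{kyng}, and our first
step, a reduction to equations in three variables, is in the style of theirs.

The proof is in Appendix~\ref{ap:hard}. It uses the fact that, on a small
square, the roughest part of the process is close to a sum $u(x_1)+\tilde
u(x_2)$. Fine detail is therefore shared along entire rows and columns of the
design. We store one variable in each row and one equation in each column, and
link them by a few observations where they cross.

\section{Discussion}
\label{sec:discuss}

For Gaussian scale mixtures in fixed dimension, neither exact replication nor a
regular design is needed for heteroskedastic GP calculations of nearly linear
cost. Local polynomial summaries take the place of replicate averages, and
Lemma~\ref{lem:local} allows them to be merged locally. Isotropic and product
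Mat\'ern kernels behave very differently in this respect.

These are complexity results, and we have not implemented the algorithm. The
exponent $6d+1$ and the constants are large. In the setting of \citet{sko},
their exponent $2d$ remains better, and the best exponent for arbitrary designs
is open. Compactly supported kernels are outside the class \eqref{eq:mix}.
Theorem~\ref{thm:hard} is a reduction, and not an unconditional lower bound.
Finally, we bound the cost of evaluating the likelihood and its gradient, and
make no claim about the number of evaluations needed to maximize it.

\appendix

\section{Supporting the recursion}

\subsection{Proof of Lemma~\ref{lem:split}}
\label{ap:split}

Let $P(u)=\Pr\{\mathrm{Binomial}(8L,u)\le4L\}=\sum_{j=0}^{8L}p_ju^j$. This
polynomial decreases from $1$ to $0$ on $[0,1]$. By Hoeffding's inequality,
$P(u)\le\eta$ for $u\ge3/4$ and $P(u)\ge1-\eta$ for $u\le1/4$. Define
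\[
\chi_{-1}=0,\qquad \chi_\ell(s)=P\bigl(e^{-s/(4s_\ell)}\bigr)\quad(0\le\ell<J),
\qquad \chi_J=1 .
\]
These functions increase with $\ell$, so the measures
$\rho_\ell=(\chi_\ell-\chi_{\ell-1})\rho$ are nonnegative and sum to $\rho$.
Since $e^{-1/4}>3/4$, we have $\chi_\ell\le\eta$ on $[0,s_\ell]$ for $\ell<J$,
which is (a). Since $e^{-2}<1/4$, we have $1-\chi_{\ell-1}\le\eta$ beyond
$8s_{\ell-1}=32s_\ell$ for $\ell\ge1$, which is (b). For (c), note that when
$0\le\ell<J$,
\[
\int\chi_\ell(s)e^{-st}\rho(ds)=\sum_{j=0}^{8L}p_j\,\psi\Bigl(t+\frac j{4s_\ell}\Bigr).
\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:band}}
\label{ap:band}

We use two facts about interpolation of degree $p$ at Chebyshev points of
$[-1,1]$ \citep[Theorems 8.2 and 15.2]{trefethen}. The interpolation operator has
sup norm at most $1+\frac2\pi\log(p+1)$. If a function is analytic and bounded by
$M$ in the Bernstein ellipse of parameter $\tau>1$, its interpolation error is at
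most $4M\tau^{-p}/(\tau-1)$.

The first fact bounds the entries of $V_\ell$ and $T_{\ell k}$. The entries of
$G_\ell$ are at most one, and $M_\ell\succeq D\succeq\kappa^{-1}I$. This gives all
the norm bounds.

Next we show that, for every $\ell$,
\begin{equation}
\bigl|(V_\ell G_\ell V_\ell^\top)_{ij}-\psi_\ell(\|x_i-x_j\|^2)\bigr|\lesssim\eta .
\label{eq:interp}
\end{equation}
By Lemma~\ref{lem:split}(a),
\begin{equation}
\psi_\ell(t)\le\eta+e^{-s_\ell t}\le2\eta\qquad(t\ge4^\ell,\ \ell<J).
\label{eq:far}
\end{equation}
Lagrange polynomials sum to one, so $(V_0G_0V_0^\top)_{ij}$ equals $\psi_0(0)$ if
$x_i=x_j$, and is zero otherwise. Hence \eqref{eq:far} gives \eqref{eq:interp}
for $\ell=0$.

For $\ell\ge1$, the entry $(V_\ell G_\ell V_\ell^\top)_{ij}$ is the tensor
interpolant of $\psi_\ell(\|x-x'\|^2)$ on the product of two cells, evaluated at
$(x_i,x_j)$. Let $s\le32s_\ell$ and consider $e^{-s\|x-x'\|^2}$ as a function of
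one of its $2d$ coordinates, rescaled to $u\in[-1,1]$. It equals
$e^{-\beta(u-u_0)^2}$ times a factor in $[0,1]$, where $u_0$ is real and
$\beta\le8L^3$. On the ellipse of parameter $e^{1/L}$ we have
$|\operatorname{Im}u|\le1.2/L$, so its modulus is at most $e^{12L}$. The
interpolation error in that coordinate is at most $4Le^{12L-16L}\le\eta$.
Interpolating one coordinate at a time gives a total error $\lesssim\eta$. Now
integrate against $\rho_\ell$. The range $s>32s_\ell$ contributes $\lesssim\eta$
by Lemma~\ref{lem:split}(b), and \eqref{eq:interp} follows.

Summing \eqref{eq:interp} over $\ell$ gives $\|M_J-\Ups\|\lesssim\eta$. Both
matrices dominate $\kappa^{-1}I$, so their inverses also differ by
$\lesssim\eta$.

It remains to check bandwidths. There is nothing to prove at level $J$, so let
$\ell<J$. Points in cells at distance at least two are at least $2^\ell$ apart.
The claim for $G_\ell$ follows from \eqref{eq:far}. Let $K$ be the matrix of
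Lemma~\ref{lem:local} for the restriction of $\rho_0+\dots+\rho_\ell$ to
$[s_\ell,\infty)$. By \eqref{eq:interp} and Lemma~\ref{lem:split}(a),
$\|M_\ell-(K+D)\|\lesssim\eta$, and again the same holds for the inverses. Since
$\sqrt{s_\ell/L}=L2^{-\ell}$, Lemma~\ref{lem:local} gives
$|(K+D)^{-1}_{ij}|\le2\kappa\eta$ whenever $\|x_i-x_j\|\ge2^\ell$. Each row of
$V_\ell$ is supported on one cell, so the claim for $Z_\ell$ follows. Finally,
$W_0$ is block diagonal, and $W_{\ell+1}=T_\ell^\top Z_\ell T_\ell$ inherits the
claim from $Z_\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}
\label{ap:stable}

For convenience set $T_J=I$, $V_{J+1}=V_J$ and $T_{\ell,J+1}=T_{\ell J}$, so that
$W_{J+1}=Z_J$ and $\hat W_{J+1}=\hat Z_J$. Let $E_\ell=\hat W_\ell-W_\ell$ and
$\Phi_\ell=T_\ell^\top B_\ell^{-1}$.

\emph{One level.} We claim that if $\|E_\ell\|\le\eta^{1/2}$, then
$\hat B_\ell=I+\hat W_\ell\hat G_\ell$ is invertible and
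\begin{equation}
E_{\ell+1}=\Phi_\ell E_\ell\Phi_\ell^\top+F_\ell,\qquad \|F_\ell\|\lesssim\eta .
\label{eq:step}
\end{equation}
Drop the subscript $\ell$. We have $\|B^{-1}\|=\|I-ZG\|\lesssim1$ and
$\|\hat B-B\|\lesssim\eta^{1/2}$. Thus $\hat B$ is invertible, with
$\|\hat B^{-1}\|\lesssim1$. Put $Z^\sharp=Z+B^{-1}EB^{-\top}$. Using $BZ=W$ and
$B^{-\top}=I-GZ$, we find
\[
(I+\hat WG)Z^\sharp-\hat W=(B+EG)Z^\sharp-W-E=EGB^{-1}EB^{-\top}.
\]
This is quadratic in $E$, and so $\|\hat BZ^\sharp-\hat W\|\lesssim\eta$.

By Lemma~\ref{lem:band}, the matrices $Z$, $B^{-1}=I-ZG$ and $E=\hat W-W$ are
within $\lesssim\eta$ of matrices of bandwidth $1$, $2$ and $4$, respectively.
Hence $Z^\sharp$ is within $\lesssim\eta$ of a matrix of bandwidth $2+4+2=8$.
That matrix is a competitor in \eqref{eq:alg}, so
$\|\hat B\hat Z-\hat W\|\lesssim\eta$. Subtracting the two residuals and
multiplying by $\hat B^{-1}$ gives $\|\hat Z-Z^\sharp\|\lesssim\eta$, which proves
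\eqref{eq:step}.

\emph{Many levels.} Products of the $\Phi_\ell$ telescope:
\begin{equation}
\Phi_k\cdots\Phi_\ell
=T_{\ell,k+1}^\top-V_{k+1}^\top M_k^{-1}\sum_{j=\ell}^kV_jG_jT_{\ell j}^\top .
\label{eq:tele}
\end{equation}
For $k=\ell-1$ both sides are the identity. To pass from $k-1$ to $k$, multiply
on the left by $T_k^\top B_k^{-1}$ and use the two identities
\[
B_k^{-1}T_{\ell k}^\top=T_{\ell k}^\top-V_k^\top M_k^{-1}V_kG_kT_{\ell k}^\top,
\qquad B_k^{-1}V_k^\top M_{k-1}^{-1}=V_k^\top M_k^{-1},
\]
which come from \eqref{eq:rec} and \eqref{eq:wood}. By \eqref{eq:tele} and
Lemma~\ref{lem:band}, $\|\Phi_k\cdots\Phi_\ell\|\lesssim1$ uniformly in $k$ and
$\ell$.

Now $E_0=0$. If $\|E_\ell\|\le\eta^{1/2}$ for all $\ell\le k$, then
\eqref{eq:step} gives
\[
E_{k+1}=\sum_{\ell=0}^k(\Phi_k\cdots\Phi_{\ell+1})\,F_\ell\,(\Phi_k\cdots\Phi_{\ell+1})^\top .
\]
Thus $\|E_{k+1}\|\le(\kappa L)^C\eta$, with $C$ independent of $k$. For large
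$C_0$ this is at most $\eta^{1/2}$, and induction up to $k=J$ completes the
proof. \qed

\subsection{Proof of Corollary~\ref{cor:lik}}
\label{ap:cor}

Rescaling the responses shifts $\log\mathcal L$ by a known constant, so we may
assume that the vector of all $N$ responses has norm one. The $y_i$ and $S_i$
take $\Or(N)$ operations. The quantity $N\hat\nu$ is the quadratic form of the
response vector in the inverse of the full $N\times N$ covariance matrix divided
by $\nu$. Hence $N\hat\nu\ge1/(N+\kappa)$. Also $r_i\ge\kappa^{-2}$. Errors in the
outputs of Theorem~\ref{thm:main} are therefore magnified by at most
$\kappa^{\Or(1)}$ in \eqref{eq:lik} and \eqref{eq:grad}. Both formulas require
$\Or(n)$ requests, with $\kappa$ and $1/\epsilon$ replaced by fixed powers of
$\kappa/\epsilon$.

As a function of $\vartheta=\log\theta_k$, each correlation has the form
$\int\exp\{-s(u_0+u_1e^{-\vartheta})\}\rho(ds)$ with $u_0,u_1\ge0$. Its first two
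derivatives are at most one in absolute value, because $we^{-w}$ and
$w^2e^{-w}$ lie in $[0,1]$ for $w\ge0$. It follows that
$|\partial^2\log\mathcal L/\partial\vartheta^2|\le\kappa^C$ for a constant
$C\ge2$. A forward difference with step $\epsilon\kappa^{-C}$, using values
accurate to $\epsilon^2\kappa^{-2C}$, then has error at most $\epsilon$. This
takes $d$ more evaluations of the likelihood. \qed

\section{Supporting the product case}
\label{ap:hard}

We prove Theorem~\ref{thm:hard}. By setting the other coordinates to zero we may
assume that $d=2$. Let
\[
R=\lceil\alpha\rceil,\qquad \gamma=\frac{\alpha}{2R+2},\qquad
h=\kappa^{-K},\qquad \delta=h^A .
\]
Here $A\ge2$ is a fixed integer with $A(\alpha-R+1)\ge2\alpha$, and $K$ is a
large integer chosen last. Until then, $C$ denotes constants that depend on
$\alpha$ but not on $K$.

\subsection{Reduction to additions}

Compute $Hv$ from $v$ by a program of additions and subtractions. Form each
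product $|H_{ij}|v_j$ by repeated doubling and adding, and accumulate each row
starting from an auxiliary variable equal to zero. To double a variable, first
copy it by adding zero. Give each intermediate result a new variable. Every
instruction then becomes a \emph{gate} $v_i+v_j=v_k$ with $i,j,k$ distinct. Add
\emph{pins}, of the form $v_j=\beta$, which set the auxiliary variable to $0$ and
the outputs to the entries of $b$.

There are at most $p=\Or(z\log\kappa)$ variables and gates. The system has a
unique solution $v^*$, whose entries are bounded by $\kappa^C$ and whose input
variables equal $H^{-1}b$. An error in one instruction is doubled at most
$\log_2\kappa$ times on its way to an output. Since also
$\|H^{-1}\|\le\kappa$, we obtain the following stability property:
\begin{equation}
\parbox{0.85\textwidth}{if all gates and pins hold to within $\varepsilon$, then
the input variables are within $\kappa^C\varepsilon$ of $H^{-1}b$.}
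\label{eq:robust}
\end{equation}

\subsection{The design}

Number the variables and the gates from $1$. Take $K$ so large that
$(p+1)h\le1/4$ and $2R\delta\le h/4$. We observe the following sites, each with
noise ratio $r=(\delta^Rh)^2$.
\begin{enumerate}
\item The \emph{anchor} sites $(l\delta,l'\delta)$, for $0\le l\le2R$ and
$0\le l'\le R$.
\item For each pin $v_j=\beta$, the sites $(0,jh+l\delta)$ for $0\le l\le R$.
\item For each gate $g$, the sites $(gh+l\delta,0)$ for $1\le l\le2R-1$.
\item For each gate $g$, reading $v_i+v_j=v_k$, three \emph{segments} of $R+1$
equally spaced sites. The first starts at $(gh,ih)$ and the second at
$(gh+R\delta,jh)$, both with step $(\delta,\delta)$. The third starts at
$(gh,kh)$, with step $(2\delta,\delta)$.
\end{enumerate}
The response is $\beta$ at the first site of each pin, and zero everywhere else.
All sites lie in $\delta\mathbb Z^2\cap[0,1/4]^2$.

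Let $\tau_1,\tau_2$ be the shifts by $\delta$ in the two coordinates. For a
function $f$ on $\R^2$ define
\[
v_j(f)=(1-\tau_2)^Rf(0,jh),\qquad
w_{g,l}(f)=(1-\tau_1)^Rf(gh+l\delta,0)\quad(0\le l\le R).
\]
We will show that the numbers $v_j(\mu)$ nearly solve the system. Additions are
carried out by the identity
\begin{equation}
(1-\tau_1^2)^Rf(gh,0)=\sum_{l=0}^R\binom Rl w_{g,l}(f).
\label{eq:gate}
\end{equation}

\subsection{An interpolant of small norm}

The reproducing kernel Hilbert space of \eqref{eq:sep} is the tensor product of
two copies of the space with squared norm proportional to
$\int|\hat u|^2/\varphi$. Write $\|\cdot\|_{\mathcal F}$ for its norm. For a fixed
smooth compactly supported function $u$ and $0<t\le1$, a change of variables
shows that any translate of $u(\cdot/t)$ has one-dimensional norm at most
$Ct^{-\alpha}$.

Fix a smooth function $\xi$ supported in $(-1/2,1/2)$ and equal to one on
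$[-1/4,1/4]$. With $i,j$ denoting the two summands of gate $g$, put
\begin{align*}
u(x_1)&=-\sum_g\Bigl[v_i^*\,\xi\Bigl(\frac{x_1-gh}\delta\Bigr)
+(-1)^Rv_j^*\,\xi\Bigl(\frac{x_1-gh-2R\delta}\delta\Bigr)\Bigr],\\
\tilde u(x_2)&=\sum_jv_j^*\,\xi\Bigl(\frac{x_2-jh}\delta\Bigr),\qquad
f_0=u(x_1)\xi(x_2)+\xi(x_1)\tilde u(x_2).
\end{align*}
Then $\|f_0\|_{\mathcal F}\le\kappa^C\delta^{-\alpha}$, and $f_0$ matches the
responses at the sites of types 1--3. Moreover $v_j(f_0)=v_j^*$ for all $j$. For
each gate, $w_{g,0}(f_0)=-v_i^*$ and $w_{g,R}(f_0)=-v_j^*$, while
$w_{g,l}(f_0)=0$ for $0<l<R$.

On $[0,1/4]^2$ we have $f_0=u(x_1)+\tilde u(x_2)$. By \eqref{eq:gate} and
$v_i^*+v_j^*=v_k^*$, the $R$th difference of $f_0$ along each segment vanishes.
Its values on the segment are therefore $\pi(0),\dots,\pi(R)$, for a polynomial
$\pi$ of degree at most $R-1$ with coefficients bounded by $\kappa^C$. For a
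segment of gate $g$ starting at height $t$, subtract from $f_0$ the function
\[
\xi\Bigl(\frac{x_1-gh}h\Bigr)\,\xi\Bigl(\frac{x_2-t}h\Bigr)\,
\pi\Bigl(\frac{x_2-t}\delta\Bigr).
\]
It agrees with $f_0$ on that segment. It vanishes at all other sites, because
the three indices of a gate are distinct. Its norm is at most
$\kappa^Ch^{-2\alpha}\delta^{1-R}\le\kappa^C\delta^{-\alpha}$, by the choice of
$A$. Doing this for all segments yields a function $f^*$ that interpolates all
the data and has $\|f^*\|_{\mathcal F}\le\kappa^C\delta^{-\alpha}$.

The kriging mean $\mu$ minimizes $\|f\|_{\mathcal F}^2$ plus $1/r$ times the
residual sum of squares. Comparing it with $f^*$ gives
\begin{equation}
\|\mu\|_{\mathcal F}\le\kappa^C\delta^{-\alpha},\qquad
\text{every residual of $\mu$ is at most }\kappa^Ch\text{ in absolute value.}
\label{eq:mu}
\end{equation}

\subsection{Reading off the solution}

Write $a\approx a'$ if $|a-a'|\le\kappa^Ch^\gamma$. Consider a segment starting at
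$(x_1,x_2)$ with step $(t\delta,\delta)$, where $t\in\{1,2\}$. Put
$D_1=1-\tau_1^t$ and $D_2=1-\tau_2$. The $R$th difference along the segment is
\begin{equation}
(1-\tau_1^t\tau_2)^R=(D_1+D_2-D_1D_2)^R=D_1^R+D_2^R+\text{mixed terms}.
\label{eq:expand}
\end{equation}
The mixed terms are bounded multiples of $D_1^{a_1}D_2^{a_2}$, with
$1\le a_1,a_2\le R$ and $a_1+a_2\ge R$. We claim that
\begin{equation}
\begin{gathered}
D_1^R\mu(x_1,x_2)\approx D_1^R\mu(x_1,0),\qquad
D_2^R\mu(x_1,x_2)\approx D_2^R\mu(0,x_2),\\
D_1^{a_1}D_2^{a_2}\mu(x_1,x_2)\approx D_1^{a_1}D_2^{a_2}\mu(0,0).
\end{gathered}
\label{eq:move}
\end{equation}

A functional $\Lambda f=\sum_lc_lf(P_l)$ has symbol
$\hat\Lambda(\omega)=\sum_lc_le^{\ii\omega\cdot P_l}$, and the reproducing
property gives
\[
|\Lambda f|^2\le\|f\|_{\mathcal F}^2\int|\hat\Lambda(\omega)|^2
\varphi(\omega_1)\varphi(\omega_2)\,d\omega .
\]
We use that $\int|\omega|^{2\beta}\varphi(\omega)\,d\omega<\infty$ for
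$0\le\beta<\alpha$, and that $|1-e^{\ii\omega}|^a\le2^a|\omega|^\beta$ for
$0\le\beta\le a$. Note also that $2\gamma<\min(1,\alpha)$ and
$x_1,x_2\le\kappa^Ch$.

The difference between the two sides of the first relation in \eqref{eq:move}
has symbol bounded by
\[
\kappa^C|\delta\omega_1|^{\alpha-\gamma/A}|h\omega_2|^{2\gamma}.
\]
Since $\delta^{\gamma/A}=h^\gamma$, this functional has norm at most
$\kappa^C\delta^\alpha h^\gamma$. The second relation is treated in the same way.
For the third, let $\beta_l=\alpha a_l/(a_1+a_2)$ for $l=1,2$. Then
$\beta_l\le a_l$, $\beta_1+\beta_2=\alpha$, and
$\beta_l\le\alpha R/(R+1)=\alpha-2\gamma$. The symbol is bounded by
\[
\kappa^C|\delta\omega_1|^{\beta_1}|\delta\omega_2|^{\beta_2}
\bigl(|h\omega_1|^\gamma+|h\omega_2|^\gamma\bigr),
\]
so the norm is again at most $\kappa^C\delta^\alpha h^\gamma$. Together with
\eqref{eq:mu}, this proves \eqref{eq:move}.

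The quantity $D_1^{a_1}D_2^{a_2}\mu(0,0)$ involves only anchor sites, so it is
$\approx0$ by \eqref{eq:mu}. The $R$th difference of $\mu$ along each segment is
$\approx0$ for the same reason. Combining \eqref{eq:expand}, \eqref{eq:move} and
\eqref{eq:gate} for the three segments of gate $g$ gives
\[
w_{g,0}(\mu)+v_i(\mu)\approx0,\qquad w_{g,R}(\mu)+v_j(\mu)\approx0,\qquad
\sum_{l=0}^R\binom Rl w_{g,l}(\mu)+v_k(\mu)\approx0 .
\]
For $0<l<R$, the quantity $w_{g,l}(\mu)$ involves only sites of type 3, so it is
$\approx0$. Hence $v_i(\mu)+v_j(\mu)\approx v_k(\mu)$. The sites of type 2 give
$v_j(\mu)\approx\beta$ for each pin.

By \eqref{eq:robust}, the values $v_j(\mu)$ at the $m$ input variables are within
$\kappa^Ch^\gamma$ of $H^{-1}b$. Now fix $K$ so that this is at most
$1/(2\kappa)$. Each such $v_j(\mu)$ is a combination of $R+1$ kriging means, with
coefficients of total absolute value $2^R$. These $(R+1)m$ means, known to within
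$2^{-R-1}/\kappa$, give the required accuracy. With $K$ fixed, $\delta$ and $r$
are fixed negative powers of $\kappa$, which completes the proof. \qed

\end{document}
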